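\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\dft}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}

\title{On the difficulty of computing integer complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cpx{n}$ denote the least number of $1$'s from which $n$ can be built by
additions and multiplications. Selfridge's bound $\cpx{n}\ge 3\log_3 n$ is now
known to be too small by a constant factor for almost all $n$. We show that, under
a form of the $\Phi$-hiding assumption on products of two primes, it is
nevertheless the best lower bound that can be computed in polynomial time.
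For every $\eps>0$ we construct random integers that always have complexity at
most $(3+\eps)\log_3 n$, and that under this assumption cannot be efficiently
distinguished from uniformly random integers. It follows that $\cpx{n}$ has no
polynomial-time approximation scheme. In the other direction we give,
unconditionally, an exact algorithm for $\cpx{n}$ whose average running time is
$O(n^{0.186})$. The best earlier bound, which holds in the worst case, is
$O(n^{0.6154})$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{complexity} $\cpx{n}$ of a natural number $n$ is the least number of
$1$'s in an expression for $n$ made from $1$'s, additions, multiplications and
parentheses. For example $\cpx{19}=9$, an optimal expression being
$(1+1)(1+1+1)(1+1+1)+1$. The notion goes back to Mahler and Popken \cite{MP} and
became widely known through Guy \cite{Guy}. One has
\[
3\log_3 n\le \cpx{n}\le 3\log_2 n,\qquad n>1,
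\]
the lower bound being due to Selfridge.

The central difficulty of the subject is to improve this lower bound for a given
$n$. For instance, it is conjectured that $\cpx{2^a3^k}=2a+3k$ whenever $a+k\ge1$.
Altman and Zelinsky \cite{AZ} approached such questions through the \emph{defect}
\[
\dft(n)=\cpx{n}-3\log_3 n .
\]
They gave a method for classifying the numbers of defect below a given bound, so
that a number absent from the classification is certified to have large
complexity. Altman \cite{Alt} turned this method into an algorithm. Recently
Konyagin and Oganesyan \cite{KO} showed that the defect is usually as large as a
constant times $\log n$.

\begin{thm}[Konyagin--Oganesyan]\label{KO}
For almost all $n$ one has $\cpx{n}>3.06\log_3 n$. Moreover
$\limsup_{n\to\infty}\cpx{n}/\log n\le 3.237$.
\end{thm}

Here and below ``almost all'' refers to natural density, and $\log$ is the natural
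logarithm. The lower bound in Theorem~\ref{KO} is proved by counting, and it does
not say which integers satisfy it. One can always compute $\cpx{n}$, but the known
methods are exponential in the length of $n$. After a series of algorithms that
tabulate all values up to $n$ (see \cite{AL}), He \cite{He} showed that the table
can be made in time $n^{1+o(1)}$, and that a single value can be found in time
$O(n^{0.6154})$.

In this paper we ask whether the numbers close to the lower bound can be told apart
from typical numbers efficiently, and how fast the complexity of a typical number
can be found.

\subsection{Main Results}

Let $I_\ell$ be the set of integers in $[3^{\ell-1},3^\ell)$, and let $U_\ell$ be a
uniformly random element of $I_\ell$.

\begin{defn}
For random integers $X$ and $X'$, let $\Delta_S(X,X')$ be the maximum of
$|\Pr[T(X)=1]-\Pr[T(X')=1]|$ over Boolean circuits $T$ with at most $S$ gates,
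the input being written in binary. Two sequences $(X_\ell)$ and $(X'_\ell)$ are
\emph{indistinguishable} if for every $K$ we have
$\Delta_{\ell^K}(X_\ell,X'_\ell)\le \ell^{-K}$ for all large $\ell$. They are
\emph{strongly indistinguishable} if the same holds with $\ell^{-K\log\ell}$ on the
right.
\end{defn}

Fix a rational number $\eta$ with $0<\eta\le 1/4$. Let $N_\kappa=pq$, where $p$ and
$q$ are independent uniformly random primes in $I_\kappa$. Define $N^*_\kappa$ in the
same way, but with $p$ conditioned to satisfy
\[
p\equiv 1 \pmod{3^{\lfloor\eta\kappa\rfloor}}.
\]

\begin{hyp}[$\Phi$-hiding for powers of $3$]\label{hyp}
For some $\eta$, the sequences $(N_\kappa)$ and $(N^*_\kappa)$ are
indistinguishable.
\end{hyp}

By the \emph{strong form} of the hypothesis we mean that they are strongly
indistinguishable. In either form $\eta$ may be as small as we like. Our first
result says that this slight amount of hiding is enough to hide nearly the whole
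gap between Selfridge's bound and the complexity of a typical integer.

\begin{thm}\label{main}
(1) Assume Hypothesis~\ref{hyp}, and let $\eps>0$. There are random integers
$X_\ell\in I_\ell$, which can be sampled in time polynomial in $\ell$, such that
$(X_\ell)$ is indistinguishable from $(U_\ell)$, and such that for large $\ell$ we
always have $\dft(X_\ell)\le\eps\ell$.

(2) Assume the strong form. Then the same holds with
$\dft(X_\ell)\le\ell^{1-\eta/14}$ and with sampling time $\ell^{O(\log \ell)}$.
\end{thm}

In the following corollary, ``polynomial time'' means polynomial in $\log n$.

\begin{cor}\label{cor}
Assume Hypothesis~\ref{hyp}.

(1) Let $F$ be an integer-valued function, computable in polynomial time, with
$F(n)\le\cpx{n}$ for all large $n$. Then for every $\eps>0$,
\[
F(n)\le(3+\eps)\log_3 n\qquad\text{for almost all } n.
\]
Under the strong form, $F(n)\le 3\log_3 n+O((\log n)^{1-\eta/14})$ for almost all $n$.

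(2) Suppose that $\cpx{n}\ge c\log_3 n$ on a set of positive upper density. Then no
polynomial-time algorithm approximates $\cpx{n}$, for all large $n$, within a factor
smaller than $c/3$. In particular the factor cannot be smaller than $1.02$.

(3) For every $\eps>0$ there are infinitely many primes $p$ with
$\cpx{p}\le(3+\eps)\log_3p$.
\end{cor}

Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{secconstr}.
We know of no earlier result on the hardness of approximating $\cpx{n}$. For
comparison with part (2), Theorem~\ref{KO} shows that a fixed multiple of $\log n$
already approximates $\cpx{n}$ within a factor $1.186$ for all large $n$.

Our second result is unconditional. It shows that for a typical integer the cost of
an exact computation is governed by the defect.

\begin{thm}\label{algthm}
There is a randomized algorithm, which never errs, that computes $\cpx{n}$ and has
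the following properties.

(1) For every $\eps>0$ and almost all $n$, its expected running time is at most
$3^{\dft(n)/3}n^{\eps}$.

(2) Its expected running time, averaged over $n\le x$, is $O(x^{0.186})$.
\end{thm}

This result is proved in Section~\ref{secalg}. Time is measured on a random access
machine, and randomness is used only to factor integers.

\subsection{Discussion}

We first say what is not proved. The conjecture on $\cpx{2^a3^k}$ remains open.
Theorem~\ref{algthm} does not improve He's bound in the worst case.
Theorem~\ref{main} is conditional. Some assumption is needed, since $\cpx{n}$ is
computable in polynomial time if $\mathrm{P}=\mathrm{NP}$. The reduction behind the
theorem, Proposition~\ref{reduction}, is unconditional.

The $\Phi$-hiding assumption was introduced by Cachin, Micali and Stadler
\cite{CMS}. It says that one cannot tell whether a given small prime divides
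$\varphi(N)$. Gentry and Ramzan \cite{GR} use a version for large powers of small
primes. Hypothesis~\ref{hyp} is a variant of theirs, and differs in the details of
how the two moduli are drawn. It implies that factoring is hard, and the converse
is not known. The method of Coppersmith \cite{Cop} would refute it if $\eta$
exceeded $1/2$, but we know of no classical attack for small $\eta$.

Theorem~\ref{main} is an analogue for integers of the natural proofs barrier of
Razborov and Rudich \cite{RR}. The conjecture $\cpx{2^a}=2a$ asks for a lower bound
of about $3.17\log_3 n$. Under our hypothesis, such a bound cannot follow from any
property that can be checked in polynomial time and that holds for a positive
proportion of integers. For example, it is observed in \cite{AZ} that the conjecture
forces $2^a$ to have many nonzero ternary digits. No efficiently checkable
assertion that the digits of a number behave typically can give an implication in
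the other direction.

The idea of the construction is as follows. A prime of the form $3^ku+1$ is cheap,
because its factor $3^k$ has no defect, and multiplying by a second prime $q$
conceals this. A short random factor $a$ and a short random summand $b$ then make
\[
a\,(3^ku+1)\,q+b
\]
look uniformly distributed. This saves a fixed fraction of the defect. Since the
output looks uniform, we may produce $u$ and $q$ by the same method, and the
savings compound. Recursion of this kind is familiar from the work of Goldreich,
Goldwasser and Micali \cite{GGM}. The analysis of $a$ and $b$ uses the standard
Dirichlet polynomial approach to products in almost all short intervals, as in
\cite{MR}.

In Theorem~\ref{algthm}, the fact that a small defect forces small summands is
used already in \cite{AZ,AL,He}. The new point is Lemma~\ref{count}, which shows that
on average the search over factors adds nothing to the exponent. It would be
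interesting to know whether typical integers need large summands at all, and
whether their complexity can be found in time $n^{o(1)}$.

\section{Properties of the defect}

We collect the facts that we need. They follow at once from the definition and the
bounds above; compare \cite[Section 2]{AZ}.

\begin{prop}\label{basic}
(1) For $n\in I_\ell$ we have $0\le\dft(n)\le2\ell$ and $\cpx{n}\le5\ell$.

(2) We have $\dft(uv)\le\dft(u)+\dft(v)$, with equality if
$\cpx{uv}=\cpx{u}+\cpx{v}$. For $k\ge1$ we have $\dft(3^k)=0$.

(3) We have
\[
\dft(a+b)\le\dft(a)+\cpx{b}-3\log_3(1+b/a),
\]
with equality if $\cpx{a+b}=\cpx{a}+\cpx{b}$.
\end{prop}

\section{Smoothing a product of two primes}\label{secsmooth}

In this section and the next, $\ell$ is large, and we put
\[
\kappa=\Bigl\lfloor\frac{\ell-\ell^{3/4}}{2}\Bigr\rfloor,\qquad
h=\ell-2\kappa,\qquad Y=3^{2\kappa},\qquad A=3^{h-2}.
\]
Thus $\ell^{3/4}\le h<\ell^{3/4}+2$, and a product of two elements of $I_\kappa$ lies
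in $[Y/9,Y)$.

\begin{defn}
A \emph{smoothing} of an integer $N\in[Y/9,Y)$ is the random integer $aN+b$, where
$a$ is a uniform integer in $[A,81A)$ and then $b$ is a uniform integer with
$0\le b<\lfloor aN/Y\rfloor$.
\end{defn}

\subsection{Three estimates}

We use the following known results, in which $M\ge2$ and all implied constants are
absolute. First, for $|t|\le M<M'$ we have \cite[Lemma 4.8]{Tit}
\begin{equation}\label{vdc}
\sum_{M<a\le M'}a^{it}=\int_M^{M'}x^{it}\,dx+O(1).
\end{equation}
Second, for $M\le|t|$ and $M<M'\le2M$, Vinogradov's estimate in the form given by
Ford \cite[Theorem 2]{Ford} yields
\begin{equation}\label{vin}
\sum_{M<a\le M'}a^{it}\ll M\exp\Bigl(-\frac{(\log M)^3}{134(\log|t|)^2}\Bigr).
\end{equation}
Third, for $T>0$ and any complex numbers $c_m$ we have \cite{MV}
\begin{equation}\label{mvt}
\int_{-T}^{T}\Bigl|\sum_{m\le Y}c_mm^{it}\Bigr|^2dt\ll(T+Y)\sum_{m\le Y}|c_m|^2 .
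\end{equation}

\subsection{The smoothing is nearly uniform}

\begin{prop}\label{smooth}
A smoothing of $N_\kappa$ lies in $I_\ell$ with probability at least $1/30$.
Conditioned on this event, it is within total variation distance
$\exp(-c_1\ell^{1/4})$ of $U_\ell$, where $c_1>0$ is absolute.
\end{prop}

\begin{proof}
Write $N=N_\kappa$. Let $\omega$ be uniform on the real interval $[1,1+1/Y]$, and
let $a'$ be uniform on the real interval $[A,81A)$, with $N,a,a',\omega$
independent. Put
\[
z=aN\omega,\qquad z'=a'N\omega .
\]
Given $a$ and $N$, the variable $z$ is uniform on an interval that starts at $aN$ and
has length $aN/Y\ge A/9$. Hence $\lfloor z\rfloor$ is within distance $9/A$ of the
smoothing $aN+b$.

For $3^{\ell-1}\le y<3^\ell$ we always have $A\le y/(N\omega)<81A$. So on this range
the density of $z'$ is the constant $\E[1/(80AN\omega)]$, which is at least
$1/(160AY)$. Thus $\lfloor z'\rfloor$ takes all values in $I_\ell$ with the same
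probability, and lies in $I_\ell$ with probability at least $1/27$. It therefore
suffices to show that $z$ and $z'$ are within distance $\exp(-c\ell^{1/4})$ for some
absolute $c>0$.

The variables $\log z$ and $\log z'$ have bounded densities, supported in a common
interval of length less than $8$. By the Cauchy--Schwarz inequality and Plancherel's
theorem, the square of their distance is
\begin{equation}\label{planch}
\ll\int_{\R}\bigl|\E a^{it}-\E a'^{\,it}\bigr|^2\,g(t)\,dt,
\qquad g(t)=|\E N^{it}|^2\,|\E\omega^{it}|^2 .
\end{equation}
By Chebyshev's estimate for primes, $N$ takes any one value with probability
$O(\ell^2/Y)$. So \eqref{mvt} gives
$\int_{-T}^T|\E N^{it}|^2dt\ll\ell^2(1+T/Y)$. Direct integration gives
$|\E\omega^{it}|\le\min(1,3Y/|t|)$. Summing over dyadic ranges of $t$, we obtain
\[
\int_\R g(t)\,dt\ll\ell^2,\qquad\int_{|t|>Y^3}g(t)\,dt\ll\ell^2/Y^2 .
\]

It remains to bound the first factor in \eqref{planch} for $|t|\le Y^3$. If
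$|t|\le A$, then $\E a^{it}-\E a'^{\,it}\ll1/A$ by \eqref{vdc}. If $A<|t|\le Y^3$,
then $\E a'^{\,it}\ll1/A$. To bound $\E a^{it}$, split the range of $a$ into $O(1)$
dyadic blocks $(M,M']$. A block with $M>|t|$ has sum $O(1)$ by \eqref{vdc}. A block
with $M\le|t|$ has sum $O(A\exp(-c\ell^{1/4}))$ by \eqref{vin}, because
$\log M\gg\ell^{3/4}$ and $\log|t|\ll\ell$. Hence \eqref{planch} is
$O(\ell^2\exp(-2c\ell^{1/4}))$, and the proposition follows.
\end{proof}

\section{The Construction}\label{secconstr}

Let $\ell_0=\ell_0(\eta)$ be a large constant, and put $k=\lfloor\eta\kappa\rfloor$
and $\theta=1-\eta/3$. For $\ell\ge\ell_0$ we have
\begin{equation}\label{sizes}
\kappa-k\ge\ell/3,\qquad(\kappa-k)+\kappa\le\theta\ell .
\end{equation}
The map $u\mapsto3^ku+1$ is a bijection from $I_{\kappa-k}$ onto the set of elements
of $I_\kappa$ that are congruent to $1$ modulo $3^k$.

Gallagher \cite{Gal} proved that the number of primes up to $x$ that are congruent to
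$1$ modulo $3^k$ is asymptotic to $x/(\varphi(3^k)\log x)$, uniformly for
$3^k\le x^{1/3}$. Hence $3^kU_{\kappa-k}+1$ is prime with probability $\gg1/\ell$.
The same is true of $U_\kappa$.

\begin{defn}
For $d\ge0$ and $\ell\ge3^d\ell_0$ we define a random integer $X_{\ell,d}\in I_\ell$.
Put $X_{\ell,0}=U_\ell$. For $d\ge1$ proceed as follows, with all draws independent.
\begin{enumerate}
\item For each $i=1,\dots,\ell$, draw $\ell^2$ copies of $X_{\kappa-k,d-1}$ and
$\ell^2$ copies of $X_{\kappa,d-1}$. Let $u_i$ be the first member of the first list
for which $3^ku_i+1$ is prime, and let $q_i$ be the first prime in the second list.
Put $M_i=(3^ku_i+1)q_i$.
\item Form a smoothing of each of $M_1,\dots,M_\ell$. Let $X_{\ell,d}$ be the first of
these smoothings that lies in $I_\ell$.
\end{enumerate}
If any of these searches fails, put $X_{\ell,d}=3^{\ell-1}$.
\end{defn}

The recursion is well defined by \eqref{sizes}. Primality can be decided in
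polynomial time \cite{AKS}, so $X_{\ell,d}$ can be sampled in time $\ell^{O(d+1)}$.
Here we allow exact uniform choices from an interval. When such choices have to be
made by a circuit, we simulate them with $O(\ell)$ random bits each, at a total
error of at most $e^{-\ell}$.

\subsection{The defect is small}

\begin{prop}\label{smalldefect}
Every possible value $n$ of $X_{\ell,d}$ satisfies
\[
\dft(n)\le2\theta^d\ell+60\,(2^{d/4}-1)\,\ell^{3/4}.
\]
\end{prop}

\begin{proof}
For $d=0$ this is Proposition~\ref{basic}(1). Let $d\ge1$. The value $3^{\ell-1}$
has defect $0$. Any other value has the form $n=a(3^ku+1)q+b$, where $u$ and $q$ are
possible values of $X_{\kappa-k,d-1}$ and $X_{\kappa,d-1}$, and $a,b<3^{h+2}$. By
Proposition~\ref{basic},
\[
\dft(n)\le\dft(u)+\dft(q)+1+10(h+2)\le\dft(u)+\dft(q)+11\ell^{3/4}.
\]
By concavity, $(\kappa-k)^{3/4}+\kappa^{3/4}\le2^{1/4}\ell^{3/4}$. So the induction
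hypothesis and \eqref{sizes} give
\[
\dft(n)\le2\theta^d\ell+\bigl(60\cdot2^{d/4}-60\cdot2^{1/4}+11\bigr)\ell^{3/4}.
\]
Since $60\cdot2^{1/4}>71$, the claim follows.
\end{proof}

\subsection{The distribution looks uniform}

\begin{prop}\label{reduction}
There are absolute constants $K_0$ and $c_2>0$ such that, for all $S\ge1$, $d\ge0$
and $\ell\ge3^d\ell_0$,
\[
\Delta_S(X_{\ell,d},U_\ell)\le\ell^{4d}\Psi,\qquad
\Psi=\max_{\ell/3^d\le j\le\ell}
\Bigl(\Delta_{S+d\ell^{K_0}}(N_j,N_j^*)+\exp(-c_2j^{1/4})\Bigr).
\]
\end{prop}

\begin{proof}
We induct on $d$; for $d=0$ the left side is zero. Let $d\ge1$, and let $T$ be a
circuit with at most $S$ gates. We change the definition of $X_{\ell,d}$ in four
stages, and bound the effect of each on $\Pr[T(X_{\ell,d})=1]$.

First, replace the $2\ell^3$ draws in step (1), one at a time, by uniform elements
of $I_{\kappa-k}$ or $I_\kappa$. Consider a single replacement. By averaging, we may
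fix all the other draws and all the random bits of step (2) without decreasing the
difference in probability. The output of $T$ is then computed from the one
remaining draw by a circuit with at most $S+\ell^{K_0}$ gates, for a suitable
$K_0$. By \eqref{sizes} and the induction hypothesis, this circuit has advantage at
most $\ell^{4(d-1)}\Psi$. So this stage changes the probability by at most
$2\ell^3\bigl(\ell^{4(d-1)}\Psi+2e^{-\ell}\bigr)$.

Second, now that the draws are uniform, step (1) fails with probability at most
$e^{-c\ell}$ for some absolute $c>0$. Conditioned on success, $M_1,\dots,M_\ell$ are
independent copies of $N_\kappa^*$. So we may replace step (1) by a draw of $\ell$
such copies, at a cost of at most $e^{-c\ell}$.

Third, replace these copies one at a time by copies of $N_\kappa$. By the same
averaging argument, this costs at most
$\ell\bigl(\Delta_{S+\ell^{K_0}}(N_\kappa,N_\kappa^*)+2e^{-\ell}\bigr)$.

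Finally, by Proposition~\ref{smooth}, the output of step (2) is now within total
variation distance $(29/30)^\ell+\exp(-c_1\ell^{1/4})$ of $U_\ell$.

Take $c_2=c_1/2$. For $\ell\ge\ell_0$ the exponentially small terms above have sum at
most $\exp(-c_2\ell^{1/4})\le\Psi$. The total change is therefore at most
$(2\ell^{4d-1}+\ell+1)\Psi\le\ell^{4d}\Psi$.
\end{proof}

\subsection{Proof of the main theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Fix $d$ with $2\theta^d<\eps$, and put $X_\ell=X_{\ell,d}$ for large $\ell$.
Proposition~\ref{smalldefect} gives $\dft(X_\ell)\le\eps\ell$ for large $\ell$. If $S$
is a fixed power of $\ell$, then Hypothesis~\ref{hyp} makes $\Psi$ smaller than every
fixed power of $1/\ell$. Since $\ell^{4d}$ is a fixed power of $\ell$,
Proposition~\ref{reduction} shows that $(X_\ell)$ is indistinguishable from
$(U_\ell)$.

(2) Take $d=\lfloor\frac14\log_3\ell\rfloor$, so that $\ell/3^d\ge\ell^{3/4}$. Then
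\[
\theta^d\le e^{-\eta d/3}\ll\ell^{-\eta/(12\log3)},\qquad2^{d/4}\le\ell^{0.04}.
\]
As $12\log3<14$, Proposition~\ref{smalldefect} gives
$\dft(X_{\ell,d})\le\ell^{1-\eta/14}$ for large $\ell$. If $S$ is a fixed power of
$\ell$, the strong form gives $\Psi\le\ell^{-K\log\ell}$ for every fixed $K$ and all
large $\ell$. Since $\ell^{4d}\le\ell^{\log\ell}$, Proposition~\ref{reduction}
applies as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Take $X_\ell$ from Theorem~\ref{main}, with $\eps/2$ in place of $\eps$, and let
$D_\ell$ be the bound given there for its defect. The condition
$F(n)>3\ell+D_\ell$ can be tested on $I_\ell$ by a circuit of polynomial size. For
large $\ell$ it never holds for $X_\ell$, because $\cpx{X_\ell}\le3\ell+D_\ell$. So it
holds for $U_\ell$ with probability tending to $0$. Thus
$F(n)\le3\log_3n+3+D_\ell$ for all but a proportion $o(1)$ of the $n\in I_\ell$, which
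gives both assertions.

(2) Suppose that $G$ is computable in polynomial time and that
$\cpx{n}\le G(n)\le\rho\cpx{n}$ for all large $n$, where $\rho<c/3$. We may take
$\rho$ rational. Applying (1) to $F=\lceil G/\rho\rceil$ gives
$\cpx{n}\le\rho(3+\eps)\log_3n$ for almost all $n$. For small $\eps$ this contradicts
the assumption on $c$. By Theorem~\ref{KO} we may take $c=3.06$.

(3) Primality can be tested in polynomial time, and $U_\ell$ is prime with
probability $\gg1/\ell$. So for every large $\ell$ some possible value of $X_\ell$ is
prime.
\end{proof}

\section{Computing the complexity of a typical integer}\label{secalg}

Consider two kinds of \emph{moves} on positive integers. We may divide by a prime
factor, at no cost, or subtract a smaller positive integer $b$, at cost $\cpx{b}$. For
$1\le m\le n$, let $\beta_n(m)$ be the least total cost of a sequence of moves from
$n$ to $m$, and put
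\[
W(n)=\sum_{m=1}^n3^{-\beta_n(m)/3}.
\]
The term $m=n$ shows that $W(n)\ge1$.

\subsection{The algorithm}

\begin{prop}\label{algprop}
There is a randomized algorithm, which never errs, that computes $\cpx{n}$ in
expected time $3^{\dft(n)/3}W(n)\,n^{o(1)}$.
\end{prop}

\begin{proof}
Let $n\ge3$. For $D=1,2,\dots$ in turn we carry out the following steps, with
$B=2\cdot3^{D/3}$ and $Z=\lceil100B\log n\rceil$.
\begin{enumerate}
\item Tabulate $\cpx{m}$ for all $m\le Z$. This takes time $Z^{1+o(1)}$ by \cite{He}.
\item Build a directed graph with weighted edges, starting from the vertex $n$ and
treating vertices in decreasing order. When we come to a vertex $m$, the least weight
$w(m)$ of a path from $n$ to $m$ is known. If $m>Z$, add an edge of weight $0$ from
$m$ to each divisor of $m$ other than $1$ and $m$. Also add an edge of weight
$\cpx{b}$ from $m$ to $m-b$ for each $b$ with $\cpx{b}\le D+1-w(m)$. Any such $b$
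satisfies $b\le3^{(D+1-w(m))/3}\le B$, so it is in the table.
\item Treat the vertices in increasing order. Put $F(m)=\cpx{m}$ if $m\le Z$.
Otherwise let $F(m)$ be the least of the numbers $F(v)+F(m/v)$ and
$F(m-b)+\cpx{b}$ arising from the edges out of $m$, or $\infty$ if there are none.
\item If $F(n)\le3\log_3n+D$, output $F(n)$ and stop.
\end{enumerate}

Clearly $F(m)\ge\cpx{m}$ for every vertex $m$. We claim that $F(n)=\cpx{n}$ if
$\dft(n)\le D$. View an optimal expression for $n$ as a binary tree. Every
subexpression is optimal for its value, and no factor equals $1$. Follow any path
down from the root that enters either factor at a product, enters the larger summand
at a sum, and stops when the value is at most $Z$.

At a product the defect does not increase along the path, by
Proposition~\ref{basic}(2). At a sum $a+b>Z$ with $a\ge b$, it decreases by exactly
\[
\cpx{b}-3\log_3(1+b/a).
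\]
This is positive: if $b\ge2$ because $3\log_32<2$, and if $b=1$ because $a\ge3$. All
defects are nonnegative, so these decreases have sum at most $D$. In particular
$3\log_3b\le\cpx{b}\le D+3\log_32$, so $b\le B$. As $a>Z/2$, we get
$3\log_3(1+b/a)\le0.06/\log n$. The tree has fewer than $5\log n$ sums. Hence the
numbers $\cpx{b}$ met along the path have total at most $D+1$. By induction down the
tree, every step of every such path is an edge of our graph. By induction up the
tree, $F$ equals the complexity at each of its nodes. This proves the claim.

If the algorithm stops, then $\dft(n)\le D$, so its output is correct. By the claim,
it stops for some $D\le\dft(n)+1=O(\log n)$.

Each vertex can be factored in expected time $n^{o(1)}$ by \cite{LP}, and has
$n^{o(1)}$ divisors. At the vertex $m$ we examine at most $3^{(D+1-w(m))/3}$ values
of $b$, and this quantity is at least $1$. Since $w(m)\ge\beta_n(m)$, the round with
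parameter $D$ takes expected time $3^{D/3}W(n)n^{o(1)}$. Summing over $D$ completes
the proof.
\end{proof}

\subsection{A counting lemma}

\begin{lem}\label{count}
For every $\eps>0$ we have $\sum_{n\le x}W(n)\ll_\eps x^{1+4\eps}$.
\end{lem}

\begin{proof}
Put
\[
K(y)=\zeta(1+\eps)\bigl(1+\zeta(1+\eps)\bigr)\prod_{p\le y}(1-p^{-\eps})^{-1}.
\]
Let $J=\lceil1/\eps\rceil$, and choose constants $2=y_0<y_1<\dots<y_J$ successively so
that
\begin{equation}\label{gap}
K(y_i)\sum_{p>y_{i+1}}p^{-1-\eps}\le\tfrac12\qquad(0\le i<J).
\end{equation}

For each pair $m\le n\le x$, fix a cheapest sequence of moves from $n$ to $m$. Let $Q$
be the product of the primes by which it divides, so that $Qm\le n$. There is an
index $i<J$ for which the part of $Q$ composed of primes in $(y_i,y_{i+1}]$ is at most
$x^\eps$. For any integer $q$, write $\tilde q$ for the part of $q$ composed of those
primes.

Let $P_1,\dots,P_s$ be the primes exceeding $y_{i+1}$ by which the sequence divides, in
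order and with repetition. These divisions cut the sequence into $s+1$ runs, some
possibly empty. Consider the run numbered $r$, where $0\le r\le s$. Let $q_r$ be the
product of its primes, and let $\sigma$ be the sum of the numbers it subtracts. If the
run takes $v$ to $v'$, then $v=q_rv'+t$ with $0\le t\le q_r\sigma$. So
\begin{equation}\label{run}
v'=\lfloor v/q_r\rfloor-j_r
\end{equation}
for an integer $j_r$ with $0\le j_r\le\sigma$. Write $j^+=\max(1,j)$. If $\sigma>0$,
the run costs at least $\cpx{\sigma}\ge3\log_3j_r^+$; if $\sigma=0$, then $j_r^+=1$.
Therefore
\begin{equation}\label{weight}
\prod_rj_r^+\le3^{\beta_n(m)/3}\le x^2 ,
\end{equation}
where the second inequality holds because $n-m$ can be subtracted in one move.

Call the data $i$, $s$, $(P_r)$, $(q_r)$, $(j_r)$ the \emph{signature} of the pair
$(n,m)$. Given the signature, there are at most $x/Q$ choices for $m$. Working
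backwards through \eqref{run}, each $m$ leaves at most $\prod q_r$ choices for $n$. So
at most $x/\prod P_r$ pairs have a given signature. By \eqref{weight},
\[
\sum_{n\le x}W(n)\le x\sum_{\text{signatures}}\ \prod_{r=1}^s\frac1{P_r}\
\prod_{r=0}^s\frac1{j_r^+}.
\]
Every signature that occurs satisfies
\[
1\le\Bigl(\frac xQ\Bigr)^{\eps}\cdot\frac{x^\eps}{\prod\tilde q_r}\cdot
\Bigl(\frac{x^2}{\prod j_r^+}\Bigr)^{\eps}.
\]
We multiply each term by this quantity. We then let the $P_r$ run freely over the
primes exceeding $y_{i+1}$, the $q_r$ over the integers with no such prime factor, and
the $j_r$ over the nonnegative integers. Each run contributes the factor
\[
\sum_q\frac1{q^\eps\tilde q}\ \sum_{j\ge0}(j^+)^{-1-\eps}\le K(y_i).
\]
Using \eqref{gap}, we conclude that
\[
\sum_{n\le x}W(n)\le x^{1+4\eps}\sum_{i<J}\sum_{s\ge0}K(y_i)^{s+1}
\Bigl(\sum_{p>y_{i+1}}p^{-1-\eps}\Bigr)^{s}
\le2x^{1+4\eps}\sum_{i<J}K(y_i). \qedhere
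\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algthm}]
By Lemma~\ref{count} and Markov's inequality, for each $\eps>0$ we have
$W(n)\le n^{\eps/2}$ for almost all $n$. With Proposition~\ref{algprop} this gives
part (1).

By Theorem~\ref{KO},
\[
3^{\dft(n)/3}=\frac{3^{\cpx{n}/3}}{n}\le n^{3.237(\log3)/3-1+o(1)},
\]
and $3.237(\log3)/3-1<0.1855$. Proposition~\ref{algprop} and Lemma~\ref{count} now
bound the average over $n\le x$ of the expected running time by $x^{0.1855+o(1)}$.
This gives part (2).
\end{proof}

\end{document}
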